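\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\low}{\operatorname{low}}

\title{Response Times in the $M/G/1$ Queue with Preemption Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an $M/G/1$ queue in which the job of lowest rank is served, and in which pausing and resuming a job both take a random time. So far the response time distribution in this model has been known only for static priorities. We determine it for every policy under which the rank of a job never increases. For Shortest Remaining Processing Time (SRPT) this gives an explicit transform, the stability condition and the mean response time. We also treat policies under which ranks may increase, such as multi-level feedback queues, where the overhead of a job depends on which other jobs are waiting. If there are finitely many job states, the response time transform follows from a finite recursion. The approach is to regard the system as a polling model with smart customers, and to split the jobs into subtypes according to their moment of arrival. Two examples illustrate the results.
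\end{abstract}

\section{Introduction}\label{intro}

In the classical $M/G/1$ scheduling model the server can interrupt a job, and return to it later, at no cost. Response times in this model are well understood. Schrage and Miller \cite{SM} found their Laplace-Stieltjes transform (LST) under SRPT, and Schrage \cite{Sch} treated multi-level feedback queues. Scully, Harchol-Balter and Scheller-Wolf \cite{SOAP} extended these results to the class of SOAP policies. Such a policy gives each job a \emph{rank}, which depends on its characteristics and its attained service, and serves the job of lowest rank.

Real preemptions take time. An operating system has to save and restore a context, and an inference server has to move or rebuild the memory of a request. This overhead cannot be absorbed in the service times. The amount that a job incurs depends on the arrivals during its service, and more overhead in turn brings more arrivals. If ranks can increase there is a second difficulty: whether a job is paused then depends on the jobs that are already waiting.

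Few exact results are available. Goerg \cite{Goerg} obtained the \emph{mean} response time under SRPT, for a deterministic overhead that is incurred at pauses only. Scully and Harchol-Balter \cite{SH} charge overhead at fixed checkpoints, whether or not a preemption takes place. Ni and Tripathi \cite{NT} find the mean response time of a multi-level policy that is designed so that its overhead does not depend on the arrivals. The closest work is by Ramakrishna, Peng and Scully \cite{RPS}. They give the first distributional analysis of a preemptive policy with overhead, namely static class-based priority with random pause and resume times, and present it as a first step towards a general theory. The response time distribution has remained unknown for SRPT, and for other policies in which the rank changes during service. The present paper addresses this problem, in the overhead model of \cite{RPS}.

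Our starting point is the polling model with \emph{smart customers} of Boon, van Wijk, Adan and Boxma \cite{BWAB}, in which the input depends on the position of the server. They use the fact that the branching property \cite{Resing} survives this dependence. They recover waiting time transforms by conditioning on the server position and by dividing customers into subtypes according to when they arrived. We regard each job state as a queue, and the period from a resume to the next pause as a visit. A visit may be ended by an arrival, so the input during a visit depends on where the server is. The same two devices then apply, with the jobs that are older and younger than a tagged job as subtypes. Without overhead, this distinction between old and new jobs is also central in \cite{SOAP}. Dependence of the input on the job in service is studied in \cite{EAH} as well.

We obtain three results. Theorem \ref{mainthm} gives the response time LST for all policies under which ranks do not increase, with overheads that may depend on the state of the job. Theorem \ref{srptthm} makes it explicit for SRPT. Theorem \ref{finitethm} covers arbitrary ranks on a finite state space, with overhead charged only when a job is actually displaced. Policies that combine increasing ranks with infinitely many job states are not covered.

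Section \ref{model} introduces the model. Section \ref{busy} deals with stability and busy periods, which are used in Section \ref{response} to derive the response time distribution. SRPT is the subject of Section \ref{srpt}, and increasing ranks are treated in Section \ref{finite}. Section \ref{examples} contains the examples.

\section{Model description and notation}\label{model}

Every job has a \emph{state} in a standard Borel space $\S$. The state may record its size, its class, its attained service, and whether it has been paused. Jobs arrive according to a Poisson process with rate $\lambda$, and $\Lambda(\dd x)$ is the rate of arrivals in state $x$. A job in state $s$ has rank $r(s)\in\mathbb{R}$, and its state does not change while it waits.

The server works in \emph{visits}. When a visit ends, it selects the waiting job of lowest rank, and the oldest one in case of a tie. If the system is empty, it waits for the next arrival. A visit to a job in state $s$ has a length $\tau\in(0,\infty)$ and leaves the job in a state $s'$, where $s'=\dagger$ denotes departure. Let $m$ be the lowest rank among the other jobs present when the visit begins, with $m=\infty$ if there are none. The pair $(\tau,s')$ is determined by $s$, by $m$, by the arrivals, and by independent randomisation, and $\tau$ is a stopping time. We write $\E_{s,m}$ for the corresponding expectation, and omit $m$ when it plays no role. The collection of states of the jobs that arrive during $(0,\tau]$ is denoted by $\A$.

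The main example is the \emph{pause-resume model} of \cite{RPS}. A visit to a job that has been paused begins with a resume of length $D$, with LST $\delta(\cdot)$. The job is then served until it departs or another job takes precedence over it. In the latter case the visit ends with a pause of length $C$, with LST $\gamma(\cdot)$. Pauses and resumes cannot be interrupted. If a job of lower rank arrives during a resume, the resume \emph{fails} and is followed immediately by a pause. The distributions of $C$ and $D$ may depend on the state of the job.

A visit is described by two transforms. Let $\omega\ge0$ and $f,g:\S\to[0,1]$, with $f(\dagger)=1$ unless stated otherwise. The first is
\begin{equation}
\Phi_{s,m}(\omega;f,g)=\E_{s,m}\Big[\ee^{-\omega\tau}f(s')\prod_{y\in\A}g(y)\Big],\label{Phi}
\end{equation}
a version for single visits of the job joint transform of \cite{RPS}. The second describes the visit as seen by a job that arrives during it. Let $\E^{t,x}_{s,m}$ denote expectation when an extra job in state $x$ arrives at time $t$, and let $\A_{<t}$ and $\A_{>t}$ contain the arrivals during the visit before and after $t$. Then
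\begin{equation}
\Psi_{s,m}(x;\omega;f,g)=\int_0^\infty\E^{t,x}_{s,m}\Big[\mathbf 1_{[t\le\tau]}\,\ee^{-\omega(\tau-t)}f(s')\prod_{y\in\A_{<t}}f(y)\prod_{y\in\A_{>t}}g(y)\Big]\dd t.\label{Psi}
\end{equation}
We use the Mecke formula \cite[Theorem 4.1]{LP}: the expected sum of a non-negative functional over the points of a Poisson process equals the integral, against the intensity measure, of its expectation with one point added. Thus the integrand of \eqref{Psi}, summed over the actual arrivals during a visit with state in $\dd x$, has mean $\Lambda(\dd x)\Psi_{s,m}(x;\omega;f,g)$. This plays the role of conditional PASTA, and allows an arrival to change the visit in which it lands.

The system regenerates whenever it empties, and we call it \emph{stable} if the busy period has a finite mean. Steady-state distributions are then obtained by summing over the jobs in a busy period and dividing by their mean number. The steady-state response time of a job that arrives in state $x$ is denoted by $T_x$. Statements about $T_x$ hold for $\Lambda$-almost every $x$.

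\section{Stability and busy periods}\label{busy}

For a job that starts in state $x$, let $s_0=x,s_1,\dots,s_J$ be the states in which its visits begin. Let $\tau_l$ and $\A_l$ be the length of and the arrivals during visit $l$. In Sections \ref{busy}--\ref{srpt} we assume the following.

\begin{property}[Monotone policy]\label{mono}
\leavevmode
\begin{itemize}
\item[(i)] A visit to a job in state $s$ depends neither on $m$ nor on arrivals of rank at least $r(s)$.
\item[(ii)] If $s'\ne\dagger$, then $r(s')\le r(s)$.
\item[(iii)] The quantities $t(x):=\E_x[\tau_0+\dots+\tau_J]$ and $\E_x[J]$ are finite for all $x$, and $\int\E_x[J]\,\Lambda(\dd x)<\infty$.
\end{itemize}
\end{property}

In the pause-resume model, (i) and (ii) hold whenever the rank does not increase with attained service. Indeed, the waiting jobs and the arrivals mentioned in (i) can then never take precedence over the visited job. This includes SRPT, its weighted versions, preemptive shortest job first and static priorities. It also includes variants that preempt only if the gain in rank exceeds some margin.

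Define $\rho=\int t(x)\Lambda(\dd x)$, the load including overhead. The argument for the next theorem is that of \cite{EAH,RPS}.

\begin{theorem}\label{stab}
The system is stable if and only if $\rho<1$. In that case the server is idle a fraction $1-\rho$ of the time, busy periods start at rate $\lambda(1-\rho)$, and they contain $1/(1-\rho)$ jobs on average. Visits to jobs in states in $\dd s$ start at rate
\begin{equation}
\Pi(\dd s)=\int\Lambda(\dd x)\sum_{l\ge0}\P_x[J\ge l,\ s_l\in\dd s].\label{Pi}
\end{equation}
\end{theorem}

\begin{proof}
Call the jobs that arrive during the visits to a job its children. By (i) and the strong Markov property, each visit, together with its arrivals, depends on the past only through the state of the visited job. The jobs in a busy period therefore form a multi-type branching process, whatever the order of the visits. By Wald's identity, the children of a job with initial state $x$ have mean measure $t(x)\Lambda$. Hence generation $n\ge0$ has mean measure $\rho^n\Lambda/\lambda$, and needs on average $\rho^{n+1}/\lambda$ time units. Only finitely many visits fit in a bounded interval, so the length of the busy period is the sum of these times. Its mean is finite exactly when $\rho<1$, and then a busy period plus an idle period has mean $1/(\lambda(1-\rho))$. The other statements follow from the renewal-reward theorem.
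\end{proof}

From now on we assume $\rho<1$ and fix $\omega>0$. Suppose that a tagged job is waiting with rank $w$. A job that is older than the tagged job precedes it as long as its rank is at most $w$, and a younger job as long as its rank is below $w$. These two subtypes give rise to functions $a_w,b_w:\S\to[0,1]$, defined by
\begin{equation}
b_w(s)=\begin{cases}\Phi_s(\omega;b_w,b_w),&r(s)<w,\\1,&r(s)\ge w,\end{cases}
\qquad
a_w(s)=\begin{cases}\Phi_s(\omega;a_w,b_w),&r(s)=w,\\b_w(s),&r(s)\ne w.\end{cases}\label{ab}
\end{equation}

\begin{lemma}\label{clearing}
Equations \eqref{ab} have a unique solution. If the tagged job is waiting with rank $w$ when a visit ends, then, given the past, the time until its next visit has LST
\[
\prod_{\text{older jobs}}a_w(s)\prod_{\text{younger jobs}}b_w(s),
\]
where $s$ runs over the states of the other jobs present.
\end{lemma}

\begin{proof}
The \emph{family} of a job present consists of all visits, to itself and to its descendants, that take place before the next visit to the tagged job. Descendants are younger than the tagged job, and they are visited as long as their rank is below $w$. A family therefore depends only on the state and the subtype of its founder, and different families are independent. Each is almost surely finite, by (iii) and because $\rho<1$. The tagged job is visited as soon as all families are exhausted, which gives the product form.

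Conditioning on the first visit of a family shows that the LSTs of the family lengths satisfy \eqref{ab}. Here we use that, by (ii), a job of rank below $w$ never reaches rank $w$, so that its subtype is irrelevant. Finally, substitute \eqref{ab} into itself $n$ times. This writes any solution as an expectation that agrees with the LST, except on the event that the family contains a chain of $n$ visits, each to a job created or left behind by the previous one. The probability of this event tends to zero.
\end{proof}

\section{Response time distribution}\label{response}

We split $T_x$ into the waiting time, which ends when the first visit to the job begins, and the residence time. The waiting time depends on the entire population found upon arrival. The theorem shows that all one needs to know about this population is contained in the rates \eqref{Pi}.

\begin{theorem}\label{mainthm}
Assume Property \ref{mono} and $\rho<1$. Let $w=r(x)$, $a=a_w$, $b=b_w$, and
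\[
\eta=\int_{r(y)=w}\big(1-a(y)\big)\Lambda(\dd y).
\]
Then $\eta<\omega$ and $\E[\ee^{-\omega T_x}]=W_x(\omega)R_x(\omega)$, where
\begin{align}
R_x(\omega)&=\E_x\Big[\ee^{-\omega(\tau_0+\dots+\tau_J)}\prod_{l=0}^{J-1}\prod_{y\in\A_l}b_{r(s_{l+1})}(y)\Big],\label{R}\\
W_x(\omega)&=1-\rho+\int_{r(s)>w}\Psi_s(x;\omega;a,b)\,\Pi(\dd s)\nonumber\\
&\quad+\frac{1}{\omega-\eta}\Big[(1-\rho)\int(1-a)\,\dd\Lambda+\int_{r(s)>w}\big(1-\Phi_s(0;a,a)\big)\Pi(\dd s)\Big].\label{W}
\end{align}
\end{theorem}

\begin{proof}
When a visit to the tagged job begins, it has precedence over all jobs present, and by (ii) it keeps this precedence. Between its visits $l$ and $l+1$ it therefore waits only for the families of the jobs in $\A_l$, which are younger. By Lemma \ref{clearing}, the residence time is independent of the waiting time and has LST \eqref{R}.

For the waiting time we condition on the position of the server. Let $\Pi(\dd s;a)$ be the rate of visits that start in $\dd s$, where each visit is weighted by the product of $a$ over the other jobs present at its start. A fraction $1-\rho$ of the jobs finds the system empty. For the others, the Mecke formula and Lemma \ref{clearing} apply, so the waiting time has LST
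\begin{equation}
W_x(\omega)=1-\rho+\int\Psi_s(x;\omega;a,b)\,\Pi(\dd s;a).\label{cond}
\end{equation}
If $r(s)>w$, then all other jobs present have rank above $w$, so $\Pi(\dd s;a)=\Pi(\dd s)$. This gives the first line of \eqref{W}.

Now let $r(s)\le w$. By (i), the visit is affected neither by the tagged job nor by arrivals of rank $w$. Given the rest of the visit, these arrivals form a Poisson process. Those before time $t$ contribute a factor $\ee^{-\eta t}$ to \eqref{Psi}, and those after $t$ a factor $1$. On all other ranks $a=b$. Hence
\begin{align}
(\omega-\eta)\Psi_s(x;\omega;a,b)
&=\E_s\Big[a(s')\prod_{y\in\A}b(y)\,(\omega-\eta)\int_0^\tau\ee^{-\eta t-\omega(\tau-t)}\dd t\Big]\nonumber\\
&=\E_s\Big[a(s')\prod_{y\in\A}b(y)\,\big(\ee^{-\eta\tau}-\ee^{-\omega\tau}\big)\Big]
=\Phi_s(0;a,a)-a(s).\label{key}
\end{align}
The last step uses $a(s)=\Phi_s(\omega;a,b)$, which holds for all $r(s)\le w$ by \eqref{ab} and (ii).

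Consider the product of $a$ over all jobs present. At the start of a busy period it has mean $\int a\,\dd\Lambda/\lambda$, and at the end it equals $1$. A visit that starts in state $s$ changes it, in conditional expectation, by $\Phi_s(0;a,a)-a(s)$ times the product over the other jobs. The number of visits in a busy period has a finite mean, so we may sum these changes. After multiplication by $\lambda(1-\rho)$ we obtain
\begin{equation}
\int\big(\Phi_s(0;a,a)-a(s)\big)\Pi(\dd s;a)=(1-\rho)\int(1-a)\,\dd\Lambda.\label{balance}
\end{equation}
On $\{r(s)>w\}$ we have $a(s)=1$ and $\Pi(\dd s;a)=\Pi(\dd s)$. By \eqref{key} and \eqref{balance}, the quantity
\[
(\omega-\eta)\int_{r(s)\le w}\Psi_s(x;\omega;a,b)\,\Pi(\dd s;a)
\]
therefore equals the expression in square brackets in \eqref{W}. If $\eta>0$, that expression is positive, which forces $\eta<\omega$. Division by $\omega-\eta$ and substitution in \eqref{cond} complete the proof.
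\end{proof}

\begin{remark}
The model of \cite{RPS} is the case in which each job keeps a fixed rank. With a single rank we have $b=1$, and \eqref{W} is the Pollaczek-Khinchine formula.
\end{remark}

\section{Shortest Remaining Processing Time}\label{srpt}

We now take the pause-resume model with rank equal to the remaining size. The job size $S$ has a finite mean and a continuous distribution function $F$, and $\bar F=1-F$. All pauses are distributed as $C$ and all resumes as $D$; they are independent and have finite means. Write $\lambda_v=\lambda F(v)$ and $h_1=\E[C+D]$.

A job in service with remaining size $v$ is interrupted at rate $\lambda_v$. Each interruption leads to a geometric number of pause-resume pairs, with mean $1/\delta(\lambda_v)$. Hence
\begin{equation}
t(u)=u+h_1\int_0^u\frac{\lambda_v}{\delta(\lambda_v)}\dd v.\label{t}
\end{equation}
Define
\[
\mu_x=\lambda\int_x^\infty\bar F(v)\,\dd v,\qquad
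\nu_x=\lambda\int_x^\infty\bar F(v)\frac{\lambda_v}{\delta(\lambda_v)}\dd v.
\]
Here $\mu_x$ is the fraction of time spent serving jobs with remaining size above $x$, and $\nu_x$ is the rate of pauses, and also of resumes, of such jobs. Every visit but the last contains an arrival, so $\E_x[J]\le\lambda t(x)$ and Property \ref{mono} holds. By Theorem \ref{stab}, SRPT is stable if and only if
\begin{equation}
\rho=\lambda\E[S]+h_1\nu_0<1.\label{srptstab}
\end{equation}

\subsection{The transform}

For $\kappa>0$ and $B\ge0$, let
\begin{equation}
\varphi(\kappa,B)=\kappa+B\,\frac{1-\gamma(\kappa)\delta(\kappa)}{1-\gamma(\kappa)\delta(\kappa)+\gamma(\kappa)\delta(\kappa+B)}.\label{varphi}
\end{equation}
This function is Lipschitz in $B\in[0,\lambda]$, so the equations
\begin{equation}
\beta_\kappa(u)=\exp\Big(-\int_0^u\varphi\big(\kappa,B_\kappa(v)\big)\dd v\Big),\qquad
B_\kappa(u)=\lambda\int_0^u\beta_\kappa(y)F(\dd y)\label{ode}
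\end{equation}
have a unique solution.

\begin{theorem}\label{srptthm}
Assume \eqref{srptstab}. For each $x$, the equation $\kappa=\omega+\lambda_x-B_\kappa(x)$ has a unique root $\kappa_x\in[\omega,\omega+\lambda_x]$. The response time of a job of size $x$ has LST $W_x(\omega)R_x(\omega)$, with
\begin{align}
W_x(\omega)&=\frac{\kappa_x\big(1-\rho+\mu_x\gamma(\kappa_x)\big)+\nu_x\big(1-\gamma(\kappa_x)\delta(\kappa_x)\big)+\lambda\bar F(x)\big(1-\beta_{\kappa_x}(x)\big)}{\omega},\label{Wsrpt}\\
R_x(\omega)&=\exp\Big(-\int_0^x\varphi\big(\kappa_u,\ \omega+\lambda_u-\kappa_u\big)\dd u\Big).\label{Rsrpt}
\end{align}
\end{theorem}

\begin{proof}
Since $F$ is continuous, ties have probability zero and we need not distinguish $a_x$ from $b_x$.

\paragraph{Step 1: busy periods.}
For $u<x$, let $b(u)$ and $b^\circ(u)$ be the values of $b_x$ for a fresh job and for a paused job with remaining size $u$. Put
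\[
B(u)=\lambda\int_0^ub\,\dd F,\qquad \kappa=\omega+\lambda_x-B(x).
\]
An uninterruptible period of length $t$, with its arrivals weighted by $b_x$, contributes $\ee^{-\kappa t}$. Restricted to the event that no job smaller than $u$ arrives, it contributes $\ee^{-(\kappa+B(u))t}$. Conditioning on the first interruption, and on whether a resume succeeds, turns \eqref{ab} into $b(0)=1$ and
\begin{align*}
b'(u)&=-\big(\kappa+B(u)\big)b(u)+B(u)\gamma(\kappa)b^\circ(u),\\
b^\circ(u)&=\delta\big(\kappa+B(u)\big)b(u)+\big[\delta(\kappa)-\delta\big(\kappa+B(u)\big)\big]\gamma(\kappa)b^\circ(u).
\end{align*}
Elimination of $b^\circ$ gives $b'(u)=-\varphi(\kappa,B(u))b(u)$. Thus $b=\beta_\kappa$, and $\kappa$ is a root of the stated equation. Conversely, every root yields a solution of \eqref{ab} with values in $[0,1]$. By Lemma \ref{clearing} the root is unique.

\paragraph{Step 2: residence time.}
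Let $R(u)$ and $R^\circ(u)$ be the expectation \eqref{R} for a fresh and for a paused job with remaining size $u$. Arrivals that do not interrupt the job have weight $1$. If a visit ends at remaining size $u$, its arrivals are weighted by $b_u$. Therefore $R$ and $R^\circ$ satisfy the two equations of Step 1, with $\kappa$ replaced by $\kappa_u$ and $B(u)$ by $B_{\kappa_u}(u)=\omega+\lambda_u-\kappa_u$. This proves \eqref{Rsrpt}.

\paragraph{Step 3: waiting time.}
By \eqref{cond}, $W_x(\omega)$ is the long-run time average of the LST of the waiting time of an inserted job of size $x$. Write $\kappa=\kappa_x$ and $\alpha=\kappa-\omega=\lambda\int_0^x(1-b)\,\dd F$. Call a job \emph{large} if its remaining size exceeds $x$. During an uninterruptible period of length $H$, insertion at time $t$ gives the factor $\ee^{-\alpha t-\kappa(H-t)}$, with integral $(\ee^{-\alpha H}-\ee^{-\kappa H})/\omega$. We distinguish five server positions.

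(a) Idle time contributes $1-\rho$.

(b) While a large job is being served, no smaller job is present, and the inserted job causes a pause. The contribution is $\mu_x\gamma(\kappa)$.

(c) The resume of a large job starts with no smaller job present. The inserted job makes it fail, so a pause follows. The contribution is $\nu_x\gamma(\kappa)\big(\delta(\alpha)-\delta(\kappa)\big)/\omega$.

(d) Let $P$ be the rate of pauses of large jobs, each weighted by the product of $b_x$ over the jobs present at its start. Pauses caused by an interruption of service at remaining size $v>x$ have weighted rate $\lambda\bar F(v)(\lambda_v-\alpha)\dd v$. A resume at $v$ fails with weighted probability $\delta(\alpha)-\delta(\lambda_v)$. Hence
\[
P=\lambda\int_x^\infty\bar F(v)\Big[\lambda_v-\alpha+\frac{\lambda_v}{\delta(\lambda_v)}\big(\delta(\alpha)-\delta(\lambda_v)\big)\Big]\dd v=\nu_x\delta(\alpha)-\alpha\mu_x,
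\]
and these pauses contribute $P\big(\gamma(\alpha)-\gamma(\kappa)\big)/\omega$.

(e) The remaining time consists of intervals in which the server handles jobs that are not large. The inserted job does not affect such an interval and waits until it ends, so an interval of length $H$ contributes $(1-\ee^{-\omega H})/\omega$. An interval starts at an arrival to the empty system, at the end of a pause of a large job, or when the remaining size of the job in service passes $x$. The last event has rate $\lambda\bar F(x)$. By Lemma \ref{clearing}, the total contribution is
\[
\frac1\omega\Big[(1-\rho)\alpha+\big(\nu_x-P\gamma(\alpha)\big)+\lambda\bar F(x)\big(1-\beta_\kappa(x)\big)\Big].
\]

In the sum of (a)--(e), the terms with $\gamma(\alpha)$ and $\delta(\alpha)$ cancel. Using $\omega+\alpha=\kappa$, we obtain \eqref{Wsrpt}.
\end{proof}

\begin{remark}
Without overhead, $\varphi(\kappa,B)=\kappa$ and $\beta_\kappa(u)=\ee^{-\kappa u}$, and Theorem \ref{srptthm} reduces to the result of \cite{SM}.
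\end{remark}

\subsection{Mean response time}

Assume that $h_2=\E[(C+D)^2]$ is finite. Let $\rho_v=\lambda\int_0^vt(y)F(\dd y)$, and define
\begin{align*}
q(v)&=\frac{2h_1\rho_v+h_2\lambda_v}{\delta(\lambda_v)}
+\frac{2h_1\lambda_v}{\delta(\lambda_v)^2}\Big[h_1-\E[C]\delta(\lambda_v)+(1-\rho_v)\delta'(\lambda_v)\Big],\\
t_2(u)&=t(u)^2+\int_0^uq(v)\,\dd v.
\end{align*}

\begin{corollary}\label{mean}
The mean response time of a job of size $x$ under SRPT is
\[
\E[T_x]=\frac{\lambda\E\big[t_2(\min(S,x))\big]+2\mu_x\E[C]+\nu_xh_2}{2(1-\rho_x)^2}+\int_0^x\frac{t'(u)}{1-\rho_u}\dd u.
\]
\end{corollary}

\begin{proof}
All expansions below are for $\kappa\downarrow0$, uniformly on $[0,x]$. We have $1-\gamma(\kappa)\delta(\kappa)=h_1\kappa-\frac12h_2\kappa^2+o(\kappa^2)$. To first order, \eqref{varphi} and \eqref{ode} give $\beta_\kappa(u)=1-\kappa t(u)+o(\kappa)$ and $B_\kappa(v)=\lambda_v-\kappa\rho_v+o(\kappa)$. Substituting this back, we find
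\begin{align*}
\varphi\big(\kappa,B_\kappa(v)\big)&=\kappa t'(v)-\tfrac12\kappa^2q(v)+o(\kappa^2),\\
\beta_\kappa(u)&=1-\kappa t(u)+\tfrac12\kappa^2t_2(u)+o(\kappa^2).
\end{align*}
For $\kappa=\kappa_x$ it follows that
\[
\omega=\kappa(1-\rho_x)+\tfrac12\kappa^2\lambda\int_0^xt_2\,\dd F+o(\kappa^2).
\]
In particular $\kappa_u\sim\omega/(1-\rho_u)$, and \eqref{Rsrpt} yields the second term of the corollary.

By \eqref{t}, $\mu_x+h_1\nu_x+\lambda\bar F(x)t(x)=\rho-\rho_x$. The numerator of \eqref{Wsrpt} is therefore
\[
\kappa(1-\rho_x)-\tfrac12\kappa^2\big(2\mu_x\E[C]+\nu_xh_2+\lambda\bar F(x)t_2(x)\big)+o(\kappa^2).
\]
Division by the expansion of $\omega$ yields the first term.
\end{proof}

\section{Ranks that may increase}\label{finite}

We now drop Property \ref{mono}. Instead we assume that $\S=\{1,\dots,K\}$ and $r(k)=k$. Visits may depend on $m$, so the branching property is lost.

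This setting contains the pause-resume model for policies that serve jobs in uninterruptible quanta. Let the state of a job be its type together with the number of quanta it has received, and let the finitely many states be ranked in any order. Multi-level feedback queues and discretised Gittins index policies are of this form. Every state is reached along a unique chain of states, and in each of them the older of two jobs receives its quantum first. A job that enters state $j$ is therefore younger than all jobs waiting in $j$. It continues without overhead exactly when $m>j$ and no job of rank below $j$ has arrived during the visit. So the visit depends on the waiting jobs only through $m$, as required. It consists of finitely many uninterruptible periods, and \eqref{Phi} and \eqref{Psi} follow by summing over the possible sequences of these periods.

\subsection{Elimination of a class}

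Consider an abstract system with configurations $n\in\{0,1,\dots\}^K$. Let $\low(n)$ be the smallest $k$ with $n_k>0$, and $\low(0)=\infty$. As long as $n\ne0$, a \emph{step} removes a job of class $k=\low(n)$. If the remaining configuration has lowest class $m$, the step has \emph{type} $(k,m)$, and it adds an independent batch with generating function $\Phi_{k,m}(z)$. We allow $\Phi_{k,m}(\mathbf 1)<1$; the missing mass is the probability that the process is killed. The initial configuration has generating function $H(z)$. Let $\Pi_{k,m}(z)$ be the expected sum, over all steps of type $(k,m)$, of the monomial $z^n$ of the remaining configuration $n$. We assume that all $\Pi_{k,m}(\mathbf 1)$ are finite.

We compute the $\Pi_{k,m}$ by removing the classes one at a time. This is a censoring argument, of the kind used for Markov chains of $M/G/1$ type \cite{Neuts}. It works here because class 1 feels the other classes only through $m$, and only when a single class 1 job is present.

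Write $z=(z_1,z')$, and let $\pi=\pi(z')$ be the smallest non-negative root of $\pi=\Phi_{1,1}(\pi,z')$. For a series $X(z)=\sum_{n\ge0}X_n(z')z_1^n$, put
\[
X^\circ=X_0,\qquad \Delta X=\sum_{n\ge1}X_n\pi^{n-1}=\frac{X(\pi,z')-X(0,z')}{\pi}.
\]
For a series $Y(z')$ and $j\in\{2,\dots,K,\infty\}$, let $[Y]_j$ consist of the terms whose lowest class is $j$. Thus $[Y]_\infty=Y(0)$, and otherwise
\[
[Y]_j=Y|_{z_2=\dots=z_{j-1}=0}-Y|_{z_2=\dots=z_j=0}.
\]
For $m=2,\dots,K,\infty$, in this order, define $L_m=\sum_{j\ge m}[\Delta\Phi_{1,m}]_j$ and
\begin{equation}
G_m=\frac{\Phi_{1,m}^\circ+\sum_{j<m}[\Delta\Phi_{1,m}]_j\,G_j}{1-L_m},\qquad
\mathcal R_mX=X^\circ+\sum_j[\Delta X]_j\,G_{\min(j,m)}.\label{G}
\end{equation}
Division by $1-L_m$ stands for multiplication by $\sum_{n\ge0}L_m^n$, with $0\cdot\infty=0$.

\begin{lemma}\label{elim}
The functions $\Pi_{k,m}$ with $k\ge2$ are those of the system with classes $2,\dots,K$, batches $\mathcal R_m\Phi_{k,m}$ and initial configuration $\mathcal R_\infty H$. With $U=H+\sum_{k\ge2}\sum_m\Pi_{k,m}\Phi_{k,m}$, the other functions are given, for $m=\infty,K,\dots,2$ in this order, by
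\begin{equation}
\Pi_{1,m}=\frac{[\Delta U]_m+\sum_{j>m}\Pi_{1,j}\,[\Delta\Phi_{1,j}]_m}{1-L_m},\label{Pi1m}
\end{equation}
and finally by
\begin{equation}
(z_1-\Phi_{1,1})\,\Pi_{1,1}=U-U^\circ+\sum_{m\ge2}\Pi_{1,m}\big(\Phi_{1,m}-\Phi_{1,m}^\circ-z_1\big).\label{Pi11}
\end{equation}
\end{lemma}

\begin{proof}
While $n_1\ge2$, every step has type $(1,1)$, and $n_1$ decreases by at most one per step. By the usual first-passage decomposition, $\pi$ is the generating function of the jobs of classes $2,\dots,K$ that are added until $n_1$ has dropped by one. So if a batch $X$ contains class 1 jobs, $\Delta X$ describes the other classes in this batch, together with all additions, at the first moment at which $n_1=1$.

Suppose that $n_1=1$ and that the lowest other class is $m$. Let $\hat G_m$ be the generating function of the jobs added until class 1 is empty. The next step adds a batch $\Phi_{1,m}$. Either this empties class 1, or the process returns to $n_1=1$ after adding jobs with lowest class $j$, and then $m$ is replaced by $\min(j,m)$. The returns with $j\ge m$ have generating function $L_m$ and leave $m$ unchanged. Summing over the number of such returns shows, by induction on $m$, that $\hat G_m=G_m$.

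Now let a batch $X$ be added to a configuration with lowest class $m\ge2$. By the above, once class 1 is empty the batch has effectively been replaced by $\mathcal R_mX$. Steps with $k\ge2$ take place exactly when class 1 is empty, which proves the first statement.

The function $U$ counts the initial configuration and the configurations just after steps with $k\ge2$. A step with $n_1=1$ is the first such step either after one of these moments or after another step with $n_1=1$. Therefore
\[
\sum_{m\ge2}\Pi_{1,m}=\Delta U+\sum_{j\ge2}\Pi_{1,j}\,\Delta\Phi_{1,j}.
\]
All terms of $\Pi_{1,j}$ have lowest class $j$. Applying $[\,\cdot\,]_m$ gives \eqref{Pi1m}. (If $L_m\equiv1$, a step of type $(1,m)$ would recur forever, so by finiteness both $\Pi_{1,m}$ and the numerator vanish.)

Finally, $M=U+\sum_{m\ge1}\Pi_{1,m}\Phi_{1,m}$ counts all configurations. Those with $n_1>0$ are followed by a step with $k=1$, so $M-M^\circ=z_1\sum_{m\ge1}\Pi_{1,m}$. Since $\Pi_{1,1}^\circ=0$, this is \eqref{Pi11}. It determines $\Pi_{1,1}$ unless $\Phi_{1,1}\equiv z_1$, in which case $\Pi_{1,1}=0$ by finiteness.
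\end{proof}

Applying the lemma $K$ times gives all $\Pi_{k,m}$. This takes $K$ root functions and finitely many substitutions and arithmetic operations.

\subsection{Response times}

Assume that the queue is stable, and identify functions on $\S$ with vectors. We use Lemma \ref{elim} twice.

The first system describes a busy period. It has batches $\Phi_{k,m}(0;z,z)$ and initial configuration $\sum_k\Lambda(\{k\})z_k/\lambda$. Denote the resulting functions by $\Pi_{k,m}$, and let
\[
N=1+\lambda\sum_{k,m}\Pi_{k,m}(\mathbf 1)\,\E_{k,m}[\tau].
\]

The second system describes the queue after the arrival of a tagged job in state $x$. Each state $k$ is split into three subtypes: $k^-$ for older jobs, $k^*$ for the tagged job, and $k^+$ for younger jobs. They are ordered as $1^-<1^*<1^+<2^-<\dots<K^+$ and have variables $f_k$, $e_k$ and $g_k$. If the lowest remaining subtype $\hat m$ belongs to state $m$, then steps of class $k^-$, $k^*$ and $k^+$ add the batches
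\[
\Phi_{k,m}(\omega;f,g),\qquad\Phi_{k,m}(\omega;e,g),\qquad\Phi_{k,m}(\omega;g,g),
\]
respectively, where we set $e(\dagger)=0$. The initial configuration is
\begin{equation}
H_x=\frac{e_x}{N}\Big(1+\lambda\sum_{k,m}\Pi_{k,m}(f)\,\Psi_{k,m}(x;\omega;f,g)\Big).\label{Hx}
\end{equation}
Denote the resulting functions by $\hat\Pi$.

\begin{theorem}\label{finitethm}
In a stable system with finitely many states and arbitrary ranks $r(k)=k$, for $\omega>0$,
\[
\E[\ee^{-\omega T_x}]=\sum_{k}\sum_{\hat m}\hat\Pi_{k^*,\hat m}(\mathbf 1)\ \E_{k,m}\big[\ee^{-\omega\tau}\mathbf 1_{[s'=\dagger]}\big].
\]
The right-hand side is obtained from \eqref{Phi} and \eqref{Psi} by $4K$ applications of Lemma \ref{elim}.
\end{theorem}

\begin{proof}
The steps of the first system are the visits in a busy period. There are finitely many types of visit, each of positive mean length, so stability implies that all $\Pi_{k,m}(\mathbf 1)$ are finite. By Wald's identity, $N$ is the mean number of jobs in a busy period, and on average $N\Lambda(\{x\})/\lambda$ of them arrive in state $x$.

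For each of these jobs, consider the first moment from its arrival onwards at which the server selects a job. Take the monomial of the subtypes then present, discounted at rate $\omega$ from the arrival. The job that starts the busy period contributes $e_x\Lambda(\{x\})/\lambda$ in expectation. By the Mecke formula, the other jobs contribute
\[
e_x\Lambda(\{x\})\sum_{k,m}\Pi_{k,m}(f)\Psi_{k,m}(x;\omega;f,g).
\]
Normalisation gives \eqref{Hx}.

From this moment on, the server selects jobs according to the stated order of the subtypes. A visited job keeps its subtype, and all arrivals are younger. The queue therefore evolves as the second system, where killing represents both discounting and the departure of the tagged job. Each batch has total mass at most $\E_{k,m}[\ee^{-\omega\tau}]<1$, so all $\hat\Pi$ are finite at $\mathbf 1$. It follows that $\hat\Pi_{k^*,\hat m}(\mathbf 1)$ is the expected discounted number of visits of type $(k^*,\hat m)$ to the tagged job. Exactly one of its visits ends with its departure, which gives the formula.
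\end{proof}

\begin{remark}
With batches $\Phi_{k,m}(\omega;z,z)$ and $\omega>0$, the first system satisfies the finiteness assumption at any load. Eliminating all $K$ classes then turns its initial configuration into the LST of the busy period, so the recursion also characterises stability. We make no claim about efficiency: the expressions are nested, and their size may grow at least exponentially in $K$.
\end{remark}

\section{Examples}\label{examples}

\subsection{Example 1: SRPT with exponential sizes}

Let $S$ be exponential with mean $1$. The substitution $p=F(v)$ in \eqref{srptstab} gives
\[
\rho=\lambda+h_1\lambda^2\int_0^1\frac{p}{\delta(\lambda p)}\dd p.
\]
Take $h_1=1$. If all overhead is in the pauses, the system is stable for $\lambda<\sqrt3-1\approx0.732$. Now let $\E[C]=\E[D]=\frac12$. For exponential resumes, $\rho=\lambda+\lambda^2/2+\lambda^3/6$, and the critical arrival rate is about $0.699$. For deterministic resumes it is about $0.695$. Resumes cost more than pauses because they can fail, and their whole distribution matters.

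\subsection{Example 2: a two-level feedback queue}

Every job arrives in state 1, receives a quantum $B_1$, moves to state 2, and departs after a quantum $B_2$. The quanta are independent, with LSTs $\beta_1$ and $\beta_2$. Resumes take no time, and we assume that $\bar\rho=\lambda\E[B_1+B_2+C]<1$. With $\zeta=\omega+\lambda(1-z_1)$, the batches $\Phi_{k,m}(\omega;z,z)$ are
\begin{gather*}
\Phi_{1,1}=\Phi_{1,2}=\beta_1(\zeta)\gamma(\zeta)z_2,\qquad \Phi_{2,2}=\Phi_{2,\infty}=\beta_2(\zeta),\\
\Phi_{1,\infty}=\beta_1(\omega+\lambda)\beta_2(\zeta)+\big(\beta_1(\zeta)-\beta_1(\omega+\lambda)\big)\gamma(\zeta)z_2.
\end{gather*}
The first term of $\Phi_{1,\infty}$ corresponds to a job that is alone and avoids its pause.

In this small system $\Pi_{1,\infty}$ can be found directly. A second quantum that starts with no other job present ends the busy period with probability $\beta_2(\lambda)$, and leaves exactly one new job with probability $-\lambda\beta_2'(\lambda)$. Hence $\Pi_{1,\infty}=1-\lambda\beta_2'(\lambda)/\beta_2(\lambda)$, and the mean number of avoided pauses per busy period is $\beta_1(\lambda)\Pi_{1,\infty}$. It follows that $N=1+\bar\rho N-\lambda\E[C]\beta_1(\lambda)\Pi_{1,\infty}$, so a job finds the system empty with probability
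\[
\frac1N=\frac{1-\bar\rho}{1-\lambda\E[C]\,\beta_1(\lambda)\,\Pi_{1,\infty}}.
\]
For $B_1=B_2=1$, $C=\frac12$ and $\lambda=0.3$, this probability is $0.292$. It would be $0.4$ without overhead, and $0.25$ if a pause were charged after every first quantum.

\end{document}
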